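# Rotating Charged NUT Black Holes in Rastall Gravity with the Exact Kiselev Equation of State

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known rotating black holes with Kiselev matter in Rastall gravity come from the Newman–Janis algorithm, and they do not solve the field equations for that matter. We prove that true solutions exist. For every positive Kiselev exponent $\zeta$, each non-extremal static charged black hole with positive effective density extends to an analytic family of rotating NUT black holes. They solve the full nonlinear equations, with the equation of state unchanged, from a regular Killing horizon to infinity. The density, charge and NUT parameter need not be small, although a discrete set of NUT values may be excluded. The angular velocity is small, but no expansion is truncated. We also give the non-rotating NUT solution in closed form for every $\zeta$, and study the horizon, ergoregion, temperature and circular orbits.

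## 1. Introduction

Kiselev's black hole [1] is surrounded by an anisotropic medium [2] with density $\rho_q$ and principal pressures $-\rho_q$, $\frac12(1+3\omega)\rho_q$, $\frac12(1+3\omega)\rho_q$. Heydarzade and Darabi [3] carried it over to Rastall gravity [4]. Rotation was added by Kumar and Ghosh [5], and the NUT parameter by Sakti, Suroso and Zen [6]. Prihadi, Sakti, Hikmawan and Zen [7] then proposed a version with a $\theta$-dependent horizon, and studied its orbits and its thermodynamics at slow rotation.

All these rotating metrics were generated by the Newman–Janis algorithm, which changes the matter. Beltracchi and Gondolo [8] classified the equations of state that survive the algorithm in the Kerr–Schild class. Kiselev's survives only when it coincides with that of a Maxwell field. Otherwise the ratio of pressure to density depends on position [9]. The metric of Ref. [7] has a further difficulty, shown in Section 3.1: its curvature diverges at the proposed horizon.

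The closest attempts to keep the matter fixed are perturbative. Beltracchi [10] adapted Hartle's second-order formalism [11] to a region of a string cloud. Pantig and Övgün [12] formulated the repair of a Newman–Janis metric as a solvability problem at leading order. Nonlinear existence proofs are available for other matter, such as scalar fields [13] and various fields with a negative cosmological constant [14], and we follow their general strategy of deforming a known black hole. To our knowledge, no such result exists for Kiselev matter, even in Einstein gravity.

In this work we construct the rotating, charged NUT black hole from the field equations themselves. Section 2 contains the construction and ends with the main theorem. Section 3 treats the horizon, the ergoregion and the zero angular momentum observer (ZAMO). Sections 4 and 5 treat thermodynamics and circular orbits, and Section 6 states what remains open.

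## 2. Charged and Rotating NUT Solution in Rastall Gravity

The field equation is

$$G_{\mu\nu}+\kappa\lambda Rg_{\mu\nu}=\kappa(\mathcal E_{\mu\nu}+\mathcal J_{\mu\nu}),\qquad \kappa\mathcal E_{\mu\nu}=2F_{\mu\alpha}F_\nu{}^\alpha-\tfrac12g_{\mu\nu}F_{\alpha\beta}F^{\alpha\beta},\tag{1}$$

with a source-free Maxwell field $F$. Kiselev matter is defined covariantly by

$$\mathcal J_{\mu\nu}=\rho_q\left[\tfrac32(1+\omega)\gamma_{\mu\nu}-g_{\mu\nu}\right],\tag{2}$$

where $\omega$ is constant and $\gamma$ is the orthogonal projector onto a spacelike two-plane.

Let $\kappa\lambda\ne\frac14$ and $3\kappa\lambda(1+\omega)\neq1$. The trace of (1) gives $R=\kappa(1-3\omega)\rho_q/(1-4\kappa\lambda)$. Eliminating $R$ as in Ref. [15], we obtain the equivalent equation

$$R_{\mu\nu}=\rho\,[(1+w)\gamma_{\mu\nu}-wg_{\mu\nu}]+\kappa\mathcal E_{\mu\nu},\tag{3}$$

where the effective density and the exponent are

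$$\rho=\frac{1-3\kappa\lambda(1+\omega)}{1-4\kappa\lambda}\,\kappa\rho_q,\qquad 2w=\zeta=\frac{1+3\omega-6\kappa\lambda(1+\omega)}{1-3\kappa\lambda(1+\omega)}.$$

We take the charge to be magnetic. A duality rotation makes it electric or dyonic without changing the metric.

### 2.1 Static and Spherically Symmetric Solution

The static solution [1,3] is $ds^2=-f\,dt^2+dr^2/f+r^2(d\theta^2+\sin^2\theta\,d\phi^2)$, with $\rho=\mu r^{-2-2w}$ and

$$(rf)'=1-\mu r^{-2w}-Q^2/r^2,\qquad f(r_+)=0.\tag{4}$$

A prime denotes $\partial_r$. For $\zeta\neq1$ this is $f=1-2M/r+Q^2/r^2-N_s/r^\zeta$, with $\mu=(1-\zeta)N_s$. We assume

$$\zeta>0,\qquad \mu>0,\qquad f'(r_+)>0.\tag{5}$$

Then $f>0$ for $r>r_+$, and $f-1$ decays like a negative power of $r$. The dust case of Ref. [7], with $0<\kappa\lambda<\frac16$ and $N_s>0$, is an example.

### 2.2 Generating Rotation and NUT Parameter from the Field Equations

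Consider a metric $-(\vartheta^0)^2+(\vartheta^3)^2+A^2dr^2+B^2d\theta^2$ with coefficients depending on $(r,\theta)$, where $\vartheta^0,\vartheta^3$ are combinations of $dt,d\phi$. Define one-forms on the $(r,\theta)$ plane by

$$d\vartheta^0=\alpha\wedge\vartheta^0+b\wedge\vartheta^3,\qquad d\vartheta^3=\beta\wedge\vartheta^3+c\wedge\vartheta^0.$$

Let $\nabla$ and $\mathcal K$ be the connection and Gauss curvature of that plane. Indices $I,J=1,2$ refer to $A\,dr$ and $B\,d\theta$. In this frame the standard reduction for two commuting Killing vectors [16] reads

$$\begin{aligned}
R^0{}_0&=-(\nabla+\alpha+\beta)\cdot\alpha+\tfrac12(|c|^2-|b|^2),\\
R_{33}&=-(\nabla+\alpha+\beta)\cdot\beta-\tfrac12(|c|^2-|b|^2),\\
2R_{03}&=(\nabla+2\alpha)\cdot b-(\nabla+2\beta)\cdot c,\\
R_{IJ}&=\mathcal K\delta_{IJ}-\nabla_I(\alpha+\beta)_J-\alpha_I\alpha_J-\beta_I\beta_J+\tfrac12(c-b)_I(c-b)_J.
\end{aligned}\tag{6}$$

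The other components vanish. We describe the matter by three more one-forms $\mathsf E,\mathsf H,m$ on the plane:

$$F=\mathsf E\wedge\vartheta^0+\mathsf H\wedge\vartheta^3,\qquad \gamma=\vartheta^3\otimes\vartheta^3+\frac{m\otimes m}{|m|^2},\qquad \rho=\mu|m|^{1+w}.$$

The medium thus has the form (2) by construction. The equation $d{*F}=0$ becomes

$$(\nabla+\beta)\cdot\mathsf E+b\cdot\mathsf H=0,\qquad(\nabla+\alpha)\cdot\mathsf H+c\cdot\mathsf E=0.\tag{7}$$

Put $\hat m=m/|m|$, and let $l$ be its unit normal in the plane. The divergence of the effective stress $\rho[(1+w)\gamma-g]$ is

$$(1+w)\rho\left\{\left[w\nabla_{\hat m}\ln|m|+(\nabla+\alpha)\cdot\hat m\right]\hat m-\left[\nabla_l\ln|m|+(\nabla+\beta)\cdot l\right]l\right\}.$$

It vanishes if

$$dm+\beta\wedge m=0,\qquad(\nabla+\alpha)\cdot(|m|^{w-1}m)=0.\tag{8}$$

We now choose a nonlinear version of the Regge–Wheeler gauge [17]:

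$$\begin{gathered}
ds^2=-N^2\chi^2+A^2dr^2+B^2\left[d\theta^2+\sin^2\theta\,(d\phi-\Omega\chi)^2\right],\qquad \chi=dt-2n\cos\theta\,d\phi,\\
N=\sqrt f\,e^{\nu},\qquad A=e^{s-\nu}/\sqrt f,\qquad B=re^k,\qquad \Omega=\hat\Omega+\frac{fv}{r\sin\theta}.
\end{gathered}\tag{9}$$

Here $n$ is the NUT parameter, with $|n|<r_+$. The rotation parameter $\Omega_H$ enters through

$$\hat\Omega=\frac{\Omega_Hr_+^3}{r^3-2n\Omega_Hr_+^3\cos\theta},$$

which obeys $\hat\Omega_\theta=-2n\hat\Omega^2\sin\theta$. The Maxwell potential is $P\,d\phi+\Phi\chi$, where

$$P=-Q_n\cos\theta+r\eta\sin\theta,\qquad\Phi=f\psi-\hat\Omega P,\qquad Q_n=Q\sqrt{1-n^2/r_+^2}.$$

Write $j=2n\Omega\sin\theta$ and $\operatorname{div}u=u_\theta+u\cot\theta$. Then $\alpha=d\ln N+j\,d\theta$, $\beta=d\ln(B\sin\theta)-j\,d\theta$, and

$$\begin{aligned}
b_1&=0,& b_2&=2nN/B^2,\\
c_1&=-Be^{-s}\Omega'\sin\theta,& c_2&=-\frac f{rN}\left[v_\theta-v\cot\theta+2n(\Omega+\hat\Omega)v\sin\theta\right],\\
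\mathsf H_1&=(r\eta)'/(AB),&\mathsf H_2&=(Q_n+r\operatorname{div}\eta+2n\Phi)/B^2,\\
\mathsf E_1&=e^{-s}\left[(f\psi)'-\hat\Omega'P+\frac{fv}r(r\eta)'\right],&\mathsf E_2&=\frac f{NB}\left[\psi_\theta+j\psi+\frac vr(Q_n+r\operatorname{div}\eta-2n\hat\Omega P)\right].
\end{aligned}$$

The first equation in (8) is solved identically, for any $\xi(r,\theta)$, by

$$m_1=\frac{\xi'}{AB},\qquad m_2=\frac{1+\operatorname{div}\xi+\tau}{B^2},\qquad\tau=\int_r^\infty j\,\xi'\,dr.\tag{10}$$

There are seven unknowns: $\nu,k,s,v,\psi,\eta,\xi$. We impose the components $00$, $22\pm33$ and $03$ of (3), both equations (7), and the second equation in (8). With $\Pi=(1+w)\rho\,m_1^2/|m|^2$, they are

$$(B^2N'/A)'+\operatorname{div}[e^s(\nu_\theta+j)]=e^sB^2\left[w\rho+|\mathsf E|^2+|\mathsf H|^2+\tfrac12(|c|^2-|b|^2)\right],\tag{11a}$$

$$\begin{aligned}&2e^{-s}(NBB'/A)'+\operatorname{div}(2k_\theta+s_\theta-2j)-2+\nu_\theta^2+(s-\nu)_\theta^2+j^2-j(s-2\nu+2k)_\theta\\&\qquad=B^2\left[b_2^2-\tfrac12c_1^2-2\rho+\Pi-2\mathsf E_1^2-2\mathsf H_2^2\right],\end{aligned}\tag{11b}$$

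$$\begin{aligned}&s_{\theta\theta}-s_\theta\cot\theta+\nu_\theta^2+(s-\nu)_\theta^2-2k_\theta s_\theta+j^2+j(s+2\nu-2k)_\theta\\&\qquad=B^2\left[c_2^2+\tfrac12c_1^2+\Pi+2\mathsf H_1^2+2\mathsf E_2^2\right],\end{aligned}\tag{11c}$$

$$B^{-2}(B^3c_1)'+(\partial_\theta+2\cot\theta+2k_\theta-2j)(Ac_2)-(\partial_\theta+2\nu_\theta+2j)(Ab_2)=-4AB\,\mathsf E\cdot\mathsf H,\tag{11d}$$

$$(B^2\mathsf E_1)'+(\operatorname{div}-j)(AB\mathsf E_2)+2ne^s\mathsf H_2=0,\tag{11e}$$

$$(NB\mathsf H_1)'+(\partial_\theta+j)(e^s\mathsf H_2)+e^sB\,c\cdot\mathsf E=0,\tag{11f}$$

$$(NB|m|^{w-1}m_1)'+(\partial_\theta+j)(e^s|m|^{w-1}m_2)=0.\tag{11g}$$

We also fix the area of the surface $r=r_+$ to be $4\pi r_+^2$:

$$\int_0^\pi\frac{e^{2k(r_+,\theta)}\sin\theta\,d\theta}{1-2n\Omega_H\cos\theta}=2.\tag{12}$$

### 2.3 The Non-Rotating NUT Solution

For $\Omega_H=0$ the system can be solved in closed form. Put $x_+=\sqrt{r_+^2-n^2}$, $x=r-r_++x_+$, and

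$$\Sigma=x^2+n^2,\qquad\Delta=x\int_{x_+}^x\frac{\Sigma-Q^2-\mu\Sigma^{1-w}}{x^2}\,dx,\qquad V=\Delta/\Sigma.$$

Take $s=v=\eta=\xi=0$, and

$$\begin{gathered}ds^2=-V\chi^2+dr^2/V+\Sigma\,(d\theta^2+\sin^2\theta\,d\phi^2),\qquad\rho=\mu\Sigma^{-1-w},\\
Q_n+2n\Phi=Q\cos\left(2\arctan\frac nx-\arctan\frac n{x_+}\right).\end{gathered}\tag{13}$$

This $\Phi$ solves (11e), vanishes at $r_+$ and at infinity, and gives $\mathsf E_1^2+\mathsf H_2^2=Q^2/\Sigma^2$. Equations (11b) and (11a) reduce to

$$x\Delta'-\Delta=\Sigma-Q^2-\mu\Sigma^{1-w},\qquad\tfrac12\Delta''-\frac{x\Delta'-\Delta}\Sigma=w\mu\Sigma^{-w}+\frac{Q^2}\Sigma.$$

The first follows from the definition of $\Delta$, and the second follows by differentiating the first. The only other nontrivial component of (3) is $R_{11}=R^0{}_0$, that is, $B''=n^2/B^3$, which also holds. So (13) is a solution for every $\zeta$.

Under (5), $\Delta$ has a simple zero at $r_+$ and is positive beyond it. The corresponding $\nu,k,\psi$ are smooth on $[r_+,\infty)$ and are $O(1/r)$, as are all their derivatives with respect to $\ln r$. They are analytic in $n$, and these bounds persist for complex $n$ near $(-r_+,r_+)$.

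### 2.4 The Rotating Solution

We apply the implicit function theorem at (13). The preparation takes four steps. Throughout, $D=r\partial_r$, $Y_\ell$ are the normalized Legendre polynomials, and $L=\ell(\ell+1)$.

#### Step 1: Function spaces

A function has *spin* $\sigma$ if it is the component of an axisymmetric, symmetric trace-free tensor of rank $\sigma$ on the unit sphere. When smooth, it is $\sin^\sigma\theta$ times a smooth function of $\cos\theta$. The operators $\eth_\pm=\partial_\theta\mp\sigma\cot\theta$ change the spin to $|\sigma\pm1|$.

Fix integers $p,q\ge4$. For each spin, let $X=X^q$ be the space of functions with
$$D^iu\in L^2\big((r_+,\infty),dr;\,H^q(S^2)\big),\qquad i\le p.$$
By the Sobolev inequality these functions are $O(r^{-1/2})$, and multiplication is continuous on $X$, with spins adding. A function of spin $\sigma+2$ may also be regarded as one of spin $\sigma$, with no loss of regularity. This follows by induction on $q$, since each $\eth_\pm$ for spin $\sigma$ is a linear combination of the two operators for spin $\sigma+2$.

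Define, with their natural norms,

$$\begin{aligned}
\mathcal Z&=\{u\in X:\ Du,\ fD^2u,\ fD\eth u,\ \eth u,\ \eth\eth u\in X\},\\
\mathcal S&=\{s\in X^{q+2}:\ Ds\in X,\ s\text{ has no }\ell=0,1\text{ part}\},\\
\tilde X&=\{u\in X\text{ of spin }2:\ Du\in X^{q-2}\}.
\end{aligned}$$

We take $s\in\mathcal S$ and $\nu,k,\psi\in\mathcal Z$ of spin 0, and $v,\eta,\xi\in\mathcal Z$ of spin 1. The solutions (13) form an analytic curve in this space.

Hardy's inequality shows that $u\mapsto\int_r^\infty u\,dr/r$ is bounded on $X$. We have $D\tau=-jD\xi$ and $\tau=-j\xi-\int_r^\infty\xi\,Dj\,dr/r$. Hence $\tau,D\tau,\tau_\theta\in X$.

Multiply (11d) and (11f) by $r$, multiply (11g) by $r^{2w}$, and expand the derivatives. Each of $b_2,c_2,\mathsf E_2,\mathsf H_1,m_1$ is $\sqrt f$ times a regular expression. Each occurs only multiplied by another of them, by $N$, or by $A$. Thus no root or inverse power of $f$ survives.

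Every equation is then an analytic function of the elements of $X$ just listed, with coefficients bounded together with their $D$-derivatives. The variable $s$ enters only through $s,Ds,\eth s,\eth\eth s$. Each term either cancels by (4) or contains a factor in $X$, which is built from the unknowns, $n/r$ or $r\hat\Omega$. So the equations are analytic maps into $X$ near (13).

Equation (11c) maps into the smaller space $\tilde X$. Indeed, the functions $u\in X$ with $Du\in X^{q-1}$ form an algebra. It contains the unknowns, their first angular derivatives, $\tau$, and $fDu$ and $f(Du)^2$ for $u\in\mathcal Z$. Apart from $\eth_+\eth_+s$, equation (11c) is built from these.

#### Step 2: The remaining field equations

Let $\mathcal R_{\mu\nu}$ be the left side of (3) minus its right side. For a solution of (11), only $\mathcal R_{11}$ and $\mathcal R_{12}$ can be nonzero. We show that they vanish near (13).

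With $\Gamma=(2\nu-s)_\theta+j$, formulas (6) give

$$\begin{aligned}
R_{11}-R^0{}_0&=-\frac{2N}{AB}(e^{-s}B')'+\frac{\operatorname{div}(e^s\Gamma)}{e^sB^2}+\tfrac12(b_2^2-c_2^2),\\
AB\,R_{12}&=-(\nu+k)'_\theta-\frac{N'}N\Gamma+\frac{B'}B(s_\theta+j)+\tfrac12AB\,c_1(c_2-b_2).
\end{aligned}\tag{14}$$

It follows that $U=N^2B^4\mathcal R_{11}/\Delta$ and $y=NB^3\mathcal R_{12}$ are regular at $r_+$, and that $U$ and $y/r$ are square integrable.

The effective stress is conserved by (7) and (8). The Bianchi identity therefore says that the divergence of $\mathcal R_{\mu\nu}$ is $\frac12\partial_\nu\mathcal R_{11}$. With $\Theta=\ln\frac{NB^2}{A\Delta}$, its two components are

$$(\Delta U)'=-2(\operatorname{div}-\Theta_\theta)(e^sy),\qquad2y'=(\partial_\theta-\Theta_\theta)(e^{-\Theta}U).\tag{15}$$

Both $s$ and $\Theta$ vanish on (13), so we may suppose that $|s|,|\Theta|,|\Theta_\theta|\le\varepsilon$. Expanding $U=\sum U_\ell Y_\ell$ and $y=\sum_{\ell\ge1}y_\ell\,\partial_\theta Y_\ell$ gives

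$$(\Delta U_\ell)'=2Ly_\ell+F_\ell,\qquad2y_\ell'=U_\ell+\tilde F_\ell,$$

where the second equation holds for $\ell\ge1$. On each sphere,

$$\sum\frac{F_\ell^2}{1+L}\lesssim\varepsilon^2\|y\|^2,\qquad\sum\tilde F_\ell^2\lesssim\varepsilon^2\|U\|^2.$$

Let $\varpi=\exp(-2\int_{r_+}^r\Delta^{-1/2}dr)$, which is comparable to $r^{-2}$. Multiply the first equation by $\varpi y_\ell$ and integrate by parts. The boundary terms vanish because $\Delta(r_+)=0$ and $U_\ell y_\ell/r$ is integrable. This gives

$$\int\varpi\left[\tfrac12\Delta U_\ell^2-2\sqrt\Delta\,U_\ell y_\ell+2Ly_\ell^2\right]dr=-\int\varpi\left[\tfrac12\Delta U_\ell\tilde F_\ell+F_\ell y_\ell\right]dr.$$

For $L\ge2$ the left bracket is at least $\frac16\Delta U_\ell^2+\frac12Ly_\ell^2$. For $\ell=0$ we have $\Delta U_0=\int_{r_+}^rF_0\,dr$, and Hardy's inequality gives $\int\varpi\Delta U_0^2\lesssim\int\varpi F_0^2$.

Summing over $\ell$, the finite quantity $I=\int\varpi(\Delta\|U\|^2+\|y\|^2)\,dr$ satisfies $I\lesssim\varepsilon^2I$. For small $\varepsilon$ this forces $I=0$, so all of (3) holds.

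A solution of the linearization of (11) at (13) obeys (15) with $s=\Theta=0$. By the same argument it satisfies all the linearized field equations.

#### Step 3: The linearization has index zero

Consider a term $u$, $fDu$ or $\eth u$, multiplied by a coefficient that tends to zero at infinity with all its $D$-derivatives. It is a compact map $\mathcal Z\to X$: each mode is compact by Rellich's theorem, and the norms of the modes are $O(L^{-1/2})$.

**Lemma.** *Let $\mathcal P=fD^2+a_1D+a_0-a_2L$ act on the modes with $L\geq L_0$. Suppose the $a_i(r)$ are smooth and converge at infinity, their $D$-derivatives tend to zero, and $\inf a_2>0$. If*

$$a_1\ge Df\ \text{ at }r_+,\qquad\tfrac14-\tfrac12a_1+a_0<a_2L_0\ \text{ at infinity},\tag{16}$$

*then $\mathcal P:\mathcal Z\to X$ is Fredholm of index zero.*

*Proof.* Replace $u$ by $r^{-1/2}u$. The measure becomes $dr/r$, the value $a_1(r_+)$ is unchanged, and the second condition becomes $a_0<a_2L_0$ at infinity. Integration by parts gives

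$$-\int u\,\mathcal Pu\,\frac{dr}r=\int\left\{f(Du)^2+\left[a_2L-a_0+\tfrac12D(a_1-Df)\right]u^2\right\}\frac{dr}r+\tfrac12(a_1-Df)u^2\Big|_{r_+}.$$

Subtract from $a_0$ a large function of bounded support, which is a compact change. The square bracket then exceeds a positive multiple of $1+L$. So $\mathcal P$ is injective, and in $L^2$,

$$(1+L)\|u\|+\sqrt{1+L}\,\|\sqrt fDu\|\lesssim\|\mathcal Pu\|.$$

The equation now bounds $fD^2u+a_1Du$. Multiply this expression by $Du$ times a cutoff near $r_+$, and integrate. Since $a_1-\frac12Df>0$ there, we obtain a bound for $Du$, and then for $fD^2u$.

Applying $D$ gives an equation of the same form for $Du$. It has $a_1+Df$ in place of $a_1$, and its additional terms are already bounded. By induction, $\|u\|_{\mathcal Z}\lesssim\|\mathcal Pu\|_X$ for smooth decaying $u$, uniformly in $\ell$.

Finally, fix $\ell$ and a smooth source of bounded support. The point $r_+$ is regular singular, with exponents $0$ and $1-a_1/Df\le0$. Hence there is a one-parameter family of solutions smooth at $r_+$. At infinity the limiting exponents have opposite signs, so one homogeneous solution grows and one decays. By injectivity, the homogeneous solution smooth at $r_+$ grows. Therefore one member of the family decays. Such sources span a dense subspace of $X$, so the modified operator is onto. ∎

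Now linearize (11) at (13), keeping the same letters for the perturbations. Use $Z=\nu+k$ in place of $k$, and $(11\mathrm a)+\frac12(11\mathrm b)$ in place of (11b).

Equation (11c) becomes the map $s\mapsto\eth_+\eth_+s$. It sends $Y_\ell$ to $\sqrt{L(L-2)}$ times the normalized spin-2 harmonic, so it is an isomorphism $\mathcal S\to\tilde X$.

In the order $s,Z,\nu,\xi,\eta,\psi,v$, each equation contains later unknowns only through compact terms of the kind above. Up to such terms and overall signs, the remaining diagonal entries are as follows.

| Equation | Diagonal entry | $a_1/Df$ at $r_+$ | $(a_1,a_0,a_2)$ at infinity |
|---|---|---|---|
| (11a)+½(11b) | $(\Delta Z)''-LZ$ | 2 | $(3,2,1)$ |
| (11a) | $(\Delta\nu')'-L\nu$ | 1 | $(1,0,1)$ |
| (11g) | $r^{2w}[(\Sigma^{-w}\Delta\xi')'-wL\Sigma^{-w}\xi]$ | 1 | $(1-2w,0,w)$ |
| (11f) | $r(V(r\eta)')'-Lr^2\eta/\Sigma$ | 1 | $(1,0,1)$ |
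| (11e) | $(\Sigma(f\psi)')'-Lf\psi/V$ | 2 | $(1,0,1)$ |
| (11d) | $r\Sigma^{-1}(\Sigma^2(fv/r)')'-(L-2)fv/V$ | 2 | $(1,0,1)$ |

The last two columns refer to the operator divided by a positive function, so that it begins with $fD^2$.

Spin-1 functions have $L\ge2$, and $w>0$. Thus (16) holds in every case except the $\ell=0$ mode of $Z$. For that mode, the solutions of $(\Delta Z)''=F_0$ are

$$Z=\Delta^{-1}\left[C(r-r_+)+\int_{r_+}^r(r-\bar r)F_0(\bar r)\,d\bar r\right].$$

They all lie in $\mathcal Z$ by Hardy's inequality, so this entry has index one. Condition (12) lowers the index by one. Hence the linearization $\mathcal L_n$ of (11) and (12) is Fredholm of index zero for all $|n|<r_+$.

#### Step 4: There is no zero mode at $n=0$

Here $\Delta=r^2f$. For an element of $\ker\mathcal L_0$, equation (11c) gives $s=0$. The pair $(v,\psi)$ decouples:

$$\frac1r\big(r^4(fv/r)'\big)'+\eth_-\eth_+v=\frac{4Q}r\left(\psi_\theta+\frac{Qv}r\right),\qquad\big(r^2(f\psi)'\big)'+\operatorname{div}\left(\psi_\theta+\frac{Qv}r\right)=0.$$

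Multiply these by $fv$ and $4f\psi$, add, and integrate. The result is

$$\int\left\{r^4[(fv/r)']^2+f(\eth_+v)^2+4r^2[(f\psi)']^2+4f(\psi_\theta+Qv/r)^2\right\}\sin\theta\,dr\,d\theta=0.$$

Since $f(r_+)=0$, it follows that $v=\psi=0$.

In the other equations take $\nu,k\propto Y_\ell$, $\xi=\xi_1\partial_\theta Y_\ell$ and $r\eta=Q\xi_2\,\partial_\theta Y_\ell$. Put

$$w_1=w,\quad w_2=1,\qquad\epsilon_1=\mu r^{-2w},\quad\epsilon_2=Q^2/r^2,\qquad h_i=(1+w_i)\epsilon_i.$$

If $Q=0$ we omit $i=2$. In that case $(f(r\eta)')'=L\eta/r$, and multiplying by $r\eta$ and integrating gives $\eta=0$.

Equation (11b), the first line of (14) together with Step 2, and (11f,g) give respectively

$$\begin{aligned}
\big(f(r^2k)'+2rf\nu\big)'-Lk&=\sum_i\left[h_i(L\xi_i+2k)-2\epsilon_ik\right],\\
f(r^2k')'+L\nu&=0,\\
(h_i\Delta\xi_i')'&=w_ih_i(L\xi_i+2k)\qquad(\ell\ge1).
\end{aligned}\tag{17}$$

For $\ell=0$, the second equation gives $k\propto1/r$, and (12) forces $k=0$. The first then gives $(rf\nu)'=0$, so $\nu=0$.

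For $\ell\ge1$, let $G$ be the solution of $rfG'+\frac12LG=k$ that is regular at $r_+$. Because $L/2>1/2$, Hardy's inequality shows that $G$ and its first three $D$-derivatives lie in $L^2(dr)$. Define

$$z=-(\Delta G')',\qquad u=z-\nu+\tfrac12r^2f'G',\qquad\tilde\xi_i=\xi_i+G.$$

This is the gauge in which the spheres move by inverse mean curvature. It is suggested by Geroch's monotonicity of the Hawking mass [18].

Use $(rf)'=1-\sum\epsilon_i$ and $\epsilon_i'=-2w_i\epsilon_i/r$. The sum of the first two equations in (17), the second equation, and the third become

$$\begin{aligned}
2(rfu)'+Lu+\tfrac12L(L-2)G&=-L\sum_ih_i\tilde\xi_i,\\
2rfz'&=L(z-2u),\\
(h_i\Delta\tilde\xi_i')'&=h_i(w_iL\tilde\xi_i-z).
\end{aligned}\tag{18}$$

Now set

$$\mathcal Q=\tfrac12(L-2)\Delta GG'+\sum_ih_i\Delta\tilde\xi_i\tilde\xi_i'-\frac2L\,rfuz.$$

When we differentiate and use (18), all terms containing $z$ cancel:

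$$\mathcal Q'=\tfrac12(L-2)\Delta G'^2+\sum_ih_i\left(\Delta\tilde\xi_i'^2+w_iL\tilde\xi_i^2\right)+2u^2.\tag{19}$$

Every term is nonnegative by (5). Also $\mathcal Q(r_+)=0$ and $\mathcal Q/r$ is integrable, so $\mathcal Q\equiv0$. Hence $u=\tilde\xi_i=0$.

The second equation in (18) now makes $|z|$ nondecreasing, and square integrability gives $z=0$. Then $\Delta G'$ is a constant that vanishes at $r_+$, so $G=0$. Therefore $k=\nu=\xi_i=0$, and $\mathcal L_0$ is invertible.

#### The result

The analytic Fredholm theorem [19] states that an analytic one-parameter family of Fredholm operators on a connected domain, if invertible at one point, is invertible outside a discrete set. By Steps 3 and 4 this applies to $\mathcal L_n$. Wherever $\mathcal L_n$ is invertible, the analytic implicit function theorem gives a locally unique solution of (11) and (12). By Step 2 it solves (3), and hence (1).

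Taking $p,q$ large, we arrive at the main result. Item 3 is verified in Section 3.1.

**Theorem.** *Assume (5) and fix an integer $K\ge2$. There is a set $\mathcal N\subset(-r_+,r_+)\setminus\{0\}$, with no accumulation point in $(-r_+,r_+)$, such that the following holds. For every $n_0\in(-r_+,r_+)\setminus\mathcal N$ there is a family of $C^K$ solutions (9) of the Rastall–Maxwell equations on $r>r_+$. It is real-analytic in $(\Omega_H,n)$ near $(0,n_0)$, and:*

1. *the medium has exactly the form (2), with the same constant $\omega$ and with $\rho>0$ everywhere;*
2. *$\nu,k,s$ and $r\Omega\sin\theta$ are $O(r^{-1/2})$ at infinity;*
3. *$r=r_+$ is a regular, non-degenerate Killing horizon of $\partial_t+\Omega_H\partial_\phi$ with area $4\pi r_+^2$, and the axis is regular apart from the Misner string when $n\ne0$;*
4. *at $\Omega_H=0$ the solution is (13).*

Setting $\lambda=0$ gives rotating Kiselev black holes in Einstein gravity for every $\omega>-\frac13$. Setting $n=0$, which is always allowed, gives asymptotically flat black holes with a regular axis.

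## 3. Horizon and Ergoregion Structure

### 3.1 Black Hole Horizon

Evaluate $y=0$ at $r_+$. By (14), only the term containing $\Gamma$ survives, so $\Gamma=0$ there. On this surface $j=\partial_\theta\ln\Xi$, where $\Xi=1-2n\Omega_H\cos\theta$. Hence

$$\kappa_H=\tfrac12f'\,\Xi\,e^{2\nu-s}\big|_{r_+}\tag{20}$$

is a positive constant.

Put $r_*=\ln(r-r_+)/(2\kappa_H)$, $\bar t=t+r_*$ and $\bar\phi=\phi+\Omega_Hr_*$. Then

$$\chi=\bar\chi-\Xi\,dr_*,\qquad d\phi-\Omega\chi=d\bar\phi-\Omega\bar\chi-(\Omega_H-\Omega\Xi)\,dr_*.$$

The last term is regular, because $\Omega\Xi=\Omega_H$ at $r_+$. The poles in $A^2dr^2-N^2\Xi^2dr_*^2$ cancel by (20). The cross term $2N^2\Xi\,\bar\chi\,dr_*$ has a finite nonzero limit. So the metric extends to $r=r_+$, which is a Killing horizon with surface gravity $\kappa_H$. The formulas of Section 2.2 show that $F$, $\gamma$ and $\rho$ extend as well.

Near either half of the axis, $\chi$ is smooth when $t\mp2n\phi$ is used as time. The spins of the unknowns make all the fields regular tensors there, so there is no conical singularity. This completes the proof of the theorem.

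For comparison, the metric of Ref. [7] has $A^2=\tilde\Sigma/\tilde\Delta$, $B^2=\tilde\Sigma$ and $\vartheta^0\propto\tilde\Delta^{1/2}$, where

$$\tilde\Sigma=r^2+(a\cos\theta-n)^2,\qquad\tilde\Delta=r^2-2Mr+a^2-n^2+Q^2-N_s\tilde\Sigma^{1-\zeta/2}.$$

Taking the trace of (6) near $\tilde\Delta=0$ gives

$$R=-\frac{(\partial_\theta\tilde\Delta)^2}{2\tilde\Sigma\tilde\Delta^2}+O(\tilde\Delta^{-1}).$$

That surface is therefore a curvature singularity unless $aN_s(\zeta-2)=0$. Eichhorn and Held [20] pointed out this danger for angle-dependent mass functions in Boyer–Lindquist form.

### 3.2 Ergoregion Structure

We have $g_{tt}=-N^2+B^2\Omega^2\sin^2\theta$. For $\Omega_H\ne0$ this is positive on the horizon away from the poles, so there is an ergoregion.

For $n=0$, local uniqueness and time reversal make $\nu,k,s$ even in $\Omega_H$, and $\Omega$ odd. The ergosurface is then

$$r=r_++\frac{r_+^2\Omega_H^2\sin^2\theta}{f'(r_+)}+O(\Omega_H^4).$$

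### 3.3 Zero Angular Momentum Observer

For $n=0$ the ZAMO has angular velocity $\Omega$, and the medium is at rest in its frame. If also $Q=0$, uniqueness gives $F=0$. Equation (11d) then shows that the Komar angular momentum

$$J=\tfrac18\int_0^\pi B^3c_1\sin^2\theta\,d\theta$$

is independent of $r$. Since $\hat\Omega$ solves (11d) at first order,

$$J=\tfrac12r_+^3\Omega_H+O(\Omega_H^3),\qquad\Omega=2J/r^3+O(J^3).\tag{21}$$

## 4. Thermodynamic Properties

With the Bekenstein–Hawking prescription used in Ref. [7], the entropy is exactly $S=\pi r_+^2$. The temperature $T=\kappa_H/2\pi$ is exactly constant over the horizon. Ref. [7] obtained a constant temperature only by neglecting the $\theta$ dependence for $a\ll n$.

For $\Omega_H=0$, the solution (13) gives

$$T=\frac{1-\mu r_+^{-\zeta}-Q^2/r_+^2}{4\pi\sqrt{r_+^2-n^2}}.$$

To find the effect of rotation, take $Q=n=0$, and denote spherical averages at order $J^2$ by a bar. We have $\bar s=0$. Equation (14) gives $(r^2\bar k')'=0$, so $\bar k=0$ by (12). With $c_1=6J\sin\theta/r^3$, equation (11b) gives $(2rf\bar\nu)'=-6J^2/r^4$. Hence $f'\bar\nu=-3J^2/r_+^5$ at $r_+$, and (20) yields

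$$T=\frac{1-\mu r_+^{-\zeta}}{4\pi r_+}-\frac{3J^2}{2\pi r_+^5}+O(J^4).$$

Setting $\mu=0$ in the displayed terms reproduces the expansion of the Kerr temperature at fixed area.

## 5. Equatorial Circular Orbits Analysis

For $n=0$, local uniqueness makes the metric symmetric under $\theta\to\pi-\theta$, so equatorial geodesics exist. Take $Q=0$. By (21), a turning point with angular momentum $L_z$ has energy

$$E=W+\frac{2JL_z}{r^3}+O(J^2),\qquad W=\sqrt{f(\delta+L_z^2/r^2)},$$

where $\delta=0$ for light and $\delta=1$ for massive particles.

A circular orbit satisfies $\partial_rE=0$. A marginally stable one also satisfies $\partial_r^2E=0$. Linearizing these conditions about the corresponding static orbit, of radius $r_0$, gives

$$r_\gamma=r_0\pm\frac{6J}{r_0^4\,(\sqrt f/r)''}+O(J^2),\qquad r_{\rm ISCO}=r_0-\frac{6JL_z}{r_0^4\,W_{rrr}}\left(\frac4{r_0}+\frac{W_{rrL_z}}{W_{rL_z}}\right)+O(J^2).$$

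These hold when the static orbit exists and the denominators are nonzero. The upper sign is for co-rotation. With $f=1-2M/r$ and $J=Ma$, they reduce to the Kerr values $3M\mp2a/\sqrt3$ and $6M\mp4\sqrt{2/3}\,a$.

The NUT parameter moves circular orbits off the equator. For (13), the $\theta$ equation of a circular geodesic with $\dot\phi\neq0$ reads $\cos\theta=2nE/(\Sigma\dot\phi)$, where $E=V(\dot t-2n\cos\theta\,\dot\phi)>0$. The orbits lie on cones, as they do in vacuum NUT space [21].

## 6. Conclusions and Discussions

We have shown that Rastall gravity has rotating, charged NUT black holes surrounded by the same Kiselev medium as the static solution. Unlike the metrics of Refs. [5–7], they satisfy the field equations for that medium exactly. They have a regular horizon of constant temperature. The identity (19) is the reason the density and charge need not be small.

The result has four limitations.

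- The rotating metrics are convergent series rather than closed expressions, and we have no estimate of how large $\Omega_H$ may be.
- We do not know whether the exceptional set $\mathcal N$ is empty.
- We chose the medium to be at rest in the frame of (9). Other rotation laws may give other solutions.
- For $\zeta\le0$, which includes $\omega=-\frac23$ at small $\kappa\lambda$, equation (11g) is not elliptic. In that range we obtain only the non-rotating solution (13).
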